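\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\htop}{h_{top}}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\dimh}{\operatorname{Dim}_H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Result 1}
\newtheorem*{main2}{Main Result 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Remarkstar}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Irregular sets and almost specification]{Irregular sets and almost specification: a proof by perturbing one orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson proved that, for a map with the almost specification property, the set where the Birkhoff averages of a continuous function diverge has full topological entropy as soon as it is non-empty. We give a short proof which uses no ergodic theory. Every orbit can be made irregular by altering it at a set of times of small density, and a counting argument shows that any set which approximates all orbits in this sense has full entropy. We recover the application to $\beta$-transformations, and show that the same argument works under either of the usual average shadowing properties.
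\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a continuous self-map of a compact metric space $(X,d)$, let $\varphi:X\to\mathbb R$ be continuous, and write $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$. This paper concerns the irregular set
\[
\widehat X(\varphi,f):=\Big\{x\in X:\ \tfrac1n S_n\varphi(x)\text{ does not converge}\Big\}.
\]
Although null for every invariant measure, this set often carries all the entropy of the system. Results of this kind were obtained by Pesin and Pitskel \cite{PP} for the full shift, by Barreira and Schmeling \cite{BS} for mixing shifts of finite type, and by Chen, K\"upper and Shu \cite{CKS} for maps with specification (see also \cite{Th1}). Thompson \cite{Th2} reached the class of maps with almost specification, a version of a property due to Pfister and Sullivan \cite{PS1,PS2}. We give new proofs of his two main results.

\begin{main}[Thompson]
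Under almost specification, every non-empty irregular set has entropy $\htop(f)$.
\end{main}

\begin{main2}[Thompson]
Let $\beta>1$. Every non-empty irregular set of the $\beta$-shift or of the $\beta$-transformation has entropy $\log\beta$ and Hausdorff dimension $1$.
\end{main2}

The proof in \cite{Th2} follows the scheme of Takens and Verbitskiy \cite{TV}. The variational principle and the entropy density of ergodic measures supply two ergodic measures of large entropy. A Katok entropy formula with mistakes turns them into separated sets. These are glued, at a sequence of scales, into a Moran set of irregular points, and a measure is built on that set to bound its entropy from below. Later work, such as \cite{LL}, follows the same scheme, while \cite{GPS} applies Thompson's theorem to subsystems.

We use none of these ingredients. Take any point $x$, and overwrite its orbit on a sequence of time windows of small density, using alternately pieces of orbit on which $\varphi$ is small and large. A point tracing the result is irregular, and it follows $x$ most of the time. Hence any cover of the irregular set by Bowen balls becomes a cover of all of $X$ once the balls are allowed a small proportion of mistakes. The cost of those mistakes is bounded by the binomial theorem.

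This argument asks very little of the tracing. It also gives full entropy under the asymptotic average shadowing property, a case recorded as open by Gelfert, Pacifico and Sanhueza \cite[\S1]{GPS}.

Definitions are collected in \S\ref{s2}, and the covering argument is in \S\ref{s3}. Main Result 1 is proved in \S\ref{s4} (Theorem \ref{mainthm}) and Main Result 2 in \S\ref{s5} (Theorem \ref{betathm}). Average shadowing and pressure are treated in \S\ref{s6}.

\begin{Remarkstar}
The count in \S\ref{s3} is the standard estimate for a Hamming ball, and it also occurs in \cite{PS1,Th2}. The closest statement to Theorem \ref{cover} that we know is that of Chen, He and Zhou \cite{CHZ}: the pressure of a subset is unchanged if mistakes are allowed in Bowen balls. For the corresponding behaviour of the effective dimension of binary sequences, see \cite{GMSW}. Approximation of orbits in density is used to study generic points in \cite{KLO}. Our windows play the part of the step in \cite{Th2} where a measure of large entropy is mixed with a small amount of another. Our contribution is the observation that the theorem reduces to an approximation statement for a single orbit.
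\end{Remarkstar}

\section{Definitions and preliminaries}\label{s2}
Let $\mathcal M_f(X)$ be the set of invariant Borel probability measures, and let $\|\cdot\|$ be the supremum norm. We count the mistakes made by one orbit in following another by
\[
\mis_m(x,y,\epsilon):=\#\{0\le i<m:\ d(f^ix,f^iy)>\epsilon\}.
\]

\subsection{The irregular set}
The hypothesis on $\varphi$ enters only through the following lemma.

\begin{lemma}\label{gap}
Suppose that
\begin{equation}\label{hyp}
\inf_{\mu\in\mathcal M_f(X)}\int\varphi\,d\mu<\sup_{\mu\in\mathcal M_f(X)}\int\varphi\,d\mu
\qquad\text{or}\qquad \widehat X(\varphi,f)\neq\emptyset .
\end{equation}
Then there are $a<b$ such that $\min S_n\varphi\le na$ and $\max S_n\varphi\ge nb$ for all $n\ge1$.
\end{lemma}

\begin{proof}
In the first case, let $a<b$ be the integrals of $\varphi$ for two invariant measures. The corresponding integrals of $S_n\varphi$ are $na$ and $nb$. In the second case, let $a<b$ be the lower and upper limits of the averages along an irregular orbit. Cutting this orbit into blocks of length $n$ shows that both lie between $\frac1n\min S_n\varphi$ and $\frac1n\max S_n\varphi$.
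\end{proof}

\subsection{The almost specification property}
We use the definition of \cite{Th2}. A \emph{mistake function} is an integer-valued function $g(n,\epsilon)$ which, for each $\epsilon>0$, is non-decreasing in $n$ and satisfies $g(n,\epsilon)/n\to0$.

\begin{definition}
The map $f$ has \emph{almost specification} if there are a mistake function $g$ and integers $N(g,\epsilon)$ with the following property. Given $x_1,\dots,x_k\in X$, $\epsilon_1,\dots,\epsilon_k>0$ and $n_j\ge N(g,\epsilon_j)$, there is $z\in X$ such that, for each $j$, the inequality
\[
d(f^{n_1+\dots+n_{j-1}+i}z,f^ix_j)<\epsilon_j
\]
fails for at most $g(n_j,\epsilon_j)$ values $0\le i<n_j$.
\end{definition}

We only need the case of equal scales and equal lengths.

\begin{lemma}\label{trace}
Let $f$ have almost specification and let $\epsilon,\delta>0$. There is $n\geq 1$ such that for every sequence $x_0,x_1,\dots$ in $X$ some $z\in X$ satisfies
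\begin{equation}\label{tr}
\mis_n(f^{jn}z,x_j,\epsilon)\le\delta n\qquad\text{for all }j\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Take $n\ge N(g,\epsilon)$ with $g(n,\epsilon)\le\delta n$. Each condition in \eqref{tr} defines a closed set of points $z$, and finitely many of them can always be met together. Now use compactness.
\end{proof}

\subsection{Topological entropy for non-compact sets}
The Bowen ball of length $m$ is $B_m(v,\epsilon)=\{y: d(f^iv,f^iy)<\epsilon\text{ for }0\le i<m\}$. The \emph{$s$-weight} of a countable family of Bowen balls is the sum of $e^{-sm}$ over the family. For $Z\subset X$, let $M(Z,s,\epsilon,N)$ be the infimum of the $s$-weights of covers of $Z$ by balls of radius $\epsilon$ and length at least $N$. Put
\[
\htop(Z,\epsilon)=\inf\{s\geq0: M(Z,s,\epsilon,N)=0\text{ for all }N\},\qquad
\htop(Z)=\lim_{\epsilon\to0}\htop(Z,\epsilon).
\]
If $M(Z,s,\epsilon,N)$ is bounded in $N$, then $\htop(Z,\epsilon)\le s$. Entropy is monotone in $Z$ and is unaffected by removing a countable set.

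\begin{remark}\label{bowen}
Bowen \cite{Bo} showed that $\htop(X)$ equals the entropy $\htop(f)$ defined by spanning sets. We recall the elementary reason. Covers by balls of equal length give $\htop(X)\le\htop(f)$. Conversely, if $s>\htop(X,\epsilon)$, compactness gives a finite cover of $X$ of $s$-weight $\theta<1$, with lengths at most $L$, say. Follow an orbit through successive balls of this cover until the total length first reaches $n$. There are at most $e^{s(n+L)}\sum_{r\geq1}\theta^r$ such itineraries, and points with the same itinerary stay $2\epsilon$-close for $n$ steps. Hence $\htop(f)\le\htop(X)$.
\end{remark}

\section{An entropy estimate for Besicovitch dense sets}\label{s3}
No specification property is assumed in this section.

\begin{definition}
A set $Z\subset X$ is \emph{Besicovitch dense} if for all $x\in X$ and $\epsilon,\delta>0$ there is $z\in Z$ with $\mis_m(x,z,\epsilon)\le\delta m$ for all large $m$.
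\end{definition}

\begin{theorem}\label{cover}
If $Z$ is Besicovitch dense, then $\htop(Z)=\htop(X)$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ and $t>s>\htop(Z,\epsilon)$. It suffices to prove $\htop(X,5\epsilon)\le t$. Partition $X$ into sets $P_1,\dots,P_K$ of diameter at most $\epsilon$. Choose $\delta\in(0,1)$ so small that $\delta^{-\delta}(1+K\delta)\le e^{t-s}$. We enlarge each Bowen ball $B_m(v,\epsilon)$ to
\[
D_m(v):=\{x\in X:\ \mis_m(x,v,2\epsilon)\le\delta m\}.
\]

We claim that $D_m(v)$ is covered by at most $e^{(t-s)m}$ Bowen balls of length $m$ and radius $5\epsilon$. Give $x\in D_m(v)$ a name $(u_0,\dots,u_{m-1})$, where $u_i=0$ if $d(f^ix,f^iv)\le2\epsilon$, and otherwise $u_i$ is the index with $f^ix\in P_{u_i}$. Points with the same name stay within $4\epsilon$ of each other for $m$ steps, so one ball per name is enough. A name has at most $\delta m$ non-zero letters, so the number of names is at most
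\[
\sum_{j\le\delta m}\binom mj K^j\le\delta^{-\delta m}\sum_{j=0}^m\binom mj(K\delta)^j
=\big(\delta^{-\delta}(1+K\delta)\big)^m\le e^{(t-s)m}.
\]
This proves the claim.

Now fix $N\geq1$. For each $r\ge N$, choose a cover $\Gamma_r$ of $Z$ by balls of radius $\epsilon$ and length at least $r$, with $s$-weight at most $2^{-r}$. Given $x\in X$, there are $z\in Z$ and $r\ge N$ such that $\mis_m(x,z,\epsilon)\le\delta m$ for all $m\ge r$. The point $z$ lies in some $B_m(v,\epsilon)\in\Gamma_r$, and then $x\in D_m(v)$ by the triangle inequality. So the enlargements of the balls of $\bigcup_{r\ge N}\Gamma_r$ cover $X$. By the claim,
\[
M(X,t,5\epsilon,N)\le\sum_{r\ge N}\ \sum_{B_m(v,\epsilon)\in\Gamma_r}e^{(t-s)m}e^{-tm}\le\sum_{r\ge N}2^{-r}\le1 .\qedhere
\]
\end{proof}

\section{Main result}\label{s4}

\begin{theorem}\label{mainthm}
Let $f$ be a continuous map of a compact metric space $X$ with the almost specification property, and let $\varphi\in C(X)$ satisfy \eqref{hyp}. Then $\widehat X(\varphi,f)$ is Besicovitch dense, and $\htop(\widehat X(\varphi,f))=\htop(f)$.
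\end{theorem}

The value $\htop(f)=\infty$ is allowed.

\begin{proof}
By Theorem \ref{cover} and Remark \ref{bowen}, only the density needs proof. Fix $x\in X$ and $\epsilon,\delta>0$. We find an irregular point $z$ with $\mis_m(x,z,\epsilon)\le3\delta m$ for all large $m$.

Take $a<b$ from Lemma \ref{gap} and put $\gamma=(b-a)/3$. Decreasing $\epsilon$ and $\delta$ if necessary, we may assume that
\begin{equation}\label{small}
|\varphi(u)-\varphi(v)|\le\gamma/2\ \text{ whenever }d(u,v)\le\epsilon,\qquad 2\delta\|\varphi\|\le\gamma/2 .
\end{equation}

\smallskip\noindent\emph{Construction of $z$.}
Take $n$ from Lemma \ref{trace}, and points $y^-,y^+$ with $S_n\varphi(y^-)\le na$ and $S_n\varphi(y^+)\ge nb$. Fix an integer $q\ge2/\delta$ and define the disjoint windows
\[
W_k=\{j\in\mathbb Z:\ q2^k\le j<(q+1)2^k\},\qquad k\ge0 .
\]
Let $z$ satisfy \eqref{tr} for the sequence
\[
x_j=\begin{cases}
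y^-&\text{if $j\in W_k$ with $k$ even},\\
y^+&\text{if $j\in W_k$ with $k$ odd},\\
f^{jn}x&\text{if $j$ is in no window}.
\end{cases}
\]

\smallskip\noindent\emph{The point $z$ follows $x$.}
The number of indices $j<J$ which lie in a window is at most
\begin{equation}\label{sparse}
\sum_{k:\ q2^k<J}2^k\le \frac{2J}{q}\le\delta J .
\end{equation}
Each of these blocks contributes at most $n$ mistakes, and every other block contributes at most $\delta n$. Hence $\mis_{Jn}(x,z,\epsilon)\le2\delta Jn$ for all $J$, and so $\mis_m(x,z,\epsilon)\le3\delta m$ for $m\ge2n$.

\smallskip\noindent\emph{The point $z$ is irregular.}
By \eqref{tr} and \eqref{small}, $|S_n\varphi(f^{jn}z)-S_n\varphi(x_j)|\le\gamma n$ for every $j$. Summing over $j\in W_k$, we see that the average over the $k$th window,
\[
A_k:=\frac{S_{(q+1)2^kn}\varphi(z)-S_{q2^kn}\varphi(z)}{2^kn},
\]
is at most $a+\gamma$ for even $k$, and at least $b-\gamma=a+2\gamma$ for odd $k$. But if $\frac1mS_m\varphi(z)$ had a limit $\alpha$, then $A_k$ would converge to $(q+1)\alpha-q\alpha=\alpha$. Thus $z\in\widehat X(\varphi,f)$.
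\end{proof}

\section{The $\beta$-transformation}\label{s5}
Fix $\beta>1$, and let $f_\beta(x)=\beta x \bmod 1$ on $X=[0,1)$. The definition of entropy by Bowen balls makes sense for $f_\beta$ despite its discontinuities. Let $w(x)=(\lfloor\beta f_\beta^{j-1}x\rfloor)_{j\ge1}$ be the expansion of $x$. The $\beta$-shift $(\Sigma_\beta,\sigma)$ is the closure of $w(X)$. Two sequences whose longest common prefix has length $n$ are given distance $\beta^{-n}$. Bowen balls in $\Sigma_\beta$ are cylinders, so entropy there can be computed from covers by cylinders.

The map $\pi(u)=\sum_{j\geq1} u_j\beta^{-j}$ takes $\Sigma_\beta$ into $[0,1]$, is $1$-Lipschitz, and satisfies $\pi\circ\sigma^i\circ w=f_\beta^i$ for $i\geq0$. We quote the following standard facts.
\begin{itemize}
\item The set $\Sigma_\beta\setminus w(X)$ is countable, and $\Sigma_\beta$ has $\beta^{n+o(n)}$ words of length $n$ \cite{Re,Pa}. In particular $\htop(\sigma)=\log\beta$ and $\dimh\Sigma_\beta\le1$.
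\item Every word of $\Sigma_\beta$ can be changed in at most one place so that any word may follow it \cite[Proposition 5.1]{PS1}. Hence $\sigma$ has almost specification.
\end{itemize}

\begin{theorem}\label{betathm}
For $\psi\in C(\Sigma_\beta)$ and $\varphi\in C([0,1])$, each of the sets $\widehat\Sigma_\beta(\psi,\sigma)$ and $\widehat X(\varphi,f_\beta)$ is empty or has entropy $\log\beta$ and Hausdorff dimension $1$.
\end{theorem}

The coding $w$ is discontinuous, so passing from the shift to the interval needs an argument. The comparison below is essentially known (see \cite[\S5]{Th2} and \cite{Li}). We include a direct proof.

\begin{lemma}\label{dim}
For every $E\subset[0,1)$,
\[
\htop(w(E),\sigma)\le\dimh(E)\log\beta\le\htop(E,f_\beta)\le\log\beta .
\]
\end{lemma}

\begin{proof}
Fix $k\geq1$. The first $k$ digits divide $[0,1)$ into finitely many half-open intervals, said to be of order $k$. On each of them $f_\beta^k$ is affine with slope $\beta^k$. Let $\ell>0$ be their least length. A set of diameter less than $\ell$ meets at most two of them. Applying $f_\beta^k$ to the two pieces, we see by induction that a set of diameter less than $\ell\beta^{-kr}$ meets at most $2^r$ intervals of order $kr$.

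Let $t>\dimh E$, and cover $E$ by arbitrarily short non-degenerate intervals $U_i$ with $\sum|U_i|^t\le1$. Define $r_i$ by $\ell\beta^{-k(r_i+1)}\le|U_i|<\ell\beta^{-kr_i}$. Then $w(E)$ is covered by using at most $2^{r_i}$ cylinders of length $kr_i$ for each $i$. For $s=t\log\beta+\frac1k\log2$, this cover has $s$-weight at most
\[
\sum_i2^{r_i}e^{-skr_i}=\sum_i\beta^{-tkr_i}\le(\beta^k/\ell)^t .
\]
So $\htop(w(E),\sigma)\le s$. Letting $k\to\infty$ and $t\downarrow\dimh E$ gives the first inequality.

Next let $\epsilon<1/(\beta+1)$. If $|u-v|<\epsilon$ and $|f_\beta u-f_\beta v|<\epsilon$, then the integer $\beta(u-v)-(f_\beta u-f_\beta v)$ has modulus less than $1$, and so vanishes. Hence $B_m(v,\epsilon)$ has diameter at most $2\epsilon\beta^{1-m}\leq2\beta^{-m}$, which gives the second inequality.

Finally, if $\beta^{-p}<\epsilon$, then each of the $\beta^{m+o(m)}$ intervals of order $m+p$ lies in a Bowen ball of length $m$ and radius $\epsilon$. This gives the third.
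\end{proof}

\begin{proof}[Proof of Theorem \ref{betathm}]
Suppose $Z=\widehat\Sigma_\beta(\psi,\sigma)$ is non-empty, and put $E=w^{-1}(Z)$. By Theorem \ref{mainthm}, $Z$ has entropy $\log\beta$. So does $w(E)$, since $Z\setminus w(E)$ is countable. Lemma \ref{dim} now gives $\dimh E=1$ and $\htop(E,f_\beta)=\log\beta$. As $\pi$ is Lipschitz and $\pi(Z)\supset E$, we also have $\dimh Z=1$. For the statement about $\varphi$, take $\psi=\varphi\circ\pi$, so that $E=\widehat X(\varphi,f_\beta)$.
\end{proof}

\section{Some final comments}\label{s6}
We return to a continuous map $f$ of a compact metric space $X$.

\subsection{Average shadowing}
For a sequence $(\xi_i)_{i\geq0}$ in $X$ and a point $z$, write
\[
\Delta_i=d(f\xi_i,\xi_{i+1}),\qquad \rho(z,\xi)=\limsup_{m\to\infty}\frac1m\sum_{i<m}d(f^iz,\xi_i).
\]
The map has the \emph{asymptotic average shadowing property} \cite{Gu} if, whenever $\frac1m\sum_{i<m}\Delta_i\to0$, some $z$ has $\rho(z,\xi)=0$. It has the \emph{average shadowing property} \cite{Bl} if for every $\eta>0$ there is $\eta'>0$ such that, whenever $\sup_p\frac1m\sum_{i<m}\Delta_{p+i}<\eta'$ for all large $m$, some $z$ has $\rho(z,\xi)<\eta$. For surjective maps, both properties follow from almost specification \cite{KKO}.

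\begin{theorem}\label{asp}
Suppose $f$ has either of these two properties and $\varphi\in C(X)$ satisfies \eqref{hyp}. Then $\htop(\widehat X(\varphi,f))=\htop(f)$.
\end{theorem}

\begin{proof}
We again prove Besicovitch density. Take $x,a,b,\gamma,\epsilon,\delta,q$ and $W_k$ as in \S\ref{s4}, but now regard $W_k$ as a set of times. Choose $y_k$ to minimise $S_{2^k}\varphi$ for even $k$, and to maximise it for odd $k$. Put $\xi_i=f^{i-q2^k}y_k$ for $i\in W_k$, and $\xi_i=f^ix$ outside the windows.

We have $\Delta_i=0$ unless $i+1$ is of the form $q2^k$ or $(q+1)2^k$. Any $m$ consecutive integers include at most $2+2\log_2m$ such numbers. So either property gives a point $z$ with $\rho(z,\xi)<\epsilon\delta/(q+1)$. For all large $m$ it follows that
\begin{equation}\label{few}
\#\{i<m:\ d(f^iz,\xi_i)>\epsilon\}\le\frac{\delta m}{q+1}.
\end{equation}
Together with \eqref{sparse}, this gives $\mis_m(x,z,\epsilon)\le2\delta m$ for large $m$.

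Taking $m=(q+1)2^k$ in \eqref{few} shows that, for large $k$, at most $\delta2^k$ of the exceptional times lie in $W_k$. By \eqref{small}, the average of $\varphi(f^iz)$ over $i\in W_k$ is then at most $a+\gamma$ for even $k$ and at least $b-\gamma$ for odd $k$. As in \S\ref{s4}, $z$ is irregular.
\end{proof}

\subsection{Pressure}
For $\psi\in C(X)$, the pressure $P(Z,\psi)$ of \cite{PP} can be defined as in \S\ref{s2}, with $s$ real and with the ball $B_m(v,\epsilon)$ given weight $\exp(-sm+S_m\psi(v))$. Let $\omega$ be the modulus of continuity of $\psi$. The new balls in the proof of Theorem \ref{cover} are centred at points $x\in D_m(v)$, and these satisfy
\[
S_m\psi(x)\le S_m\psi(v)+m\big(\omega(2\epsilon)+2\delta\|\psi\|\big).
\]
As $\delta$ may be taken arbitrarily small, that proof gives $P(X,\psi,5\epsilon)\le P(Z,\psi,\epsilon)+\omega(2\epsilon)$ for Besicovitch dense $Z$. So the irregular sets in Theorems \ref{mainthm} and \ref{asp} also have full pressure. For almost specification, this extension is mentioned without proof in \cite{Th2}.

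\end{document}
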